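\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{itheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{Norm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Mm}{\mathbf{m}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\tors}{_{\mathrm{tors}}}
\numberwithin{equation}{section}

\title{Digit sums and the Brauer--Siegel theorem\\ for Hessian elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

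\begin{document}
\maketitle

\paragraph{Abstract --}
Let $E_d$ be the elliptic curve $y^2+xy-t^dy=x^3$ over $K=\F_q(t)$, with $d$ prime to $q$. Griffon expressed its $L$-function through Jacobi sums and proved that
\[\log\big(|\sha(E_d/K)|\cdot\Reg(E_d/K)\big)\sim\log H(E_d/K)\qquad(d\to\infty).\]
We give short proofs of both results. The $L$-function comes from one monomial substitution. The equidistribution theorem behind earlier proofs of the asymptotic is replaced by the variance of a sum of independent digits. The argument works in every characteristic, and it improves the relative error from $(\log\log d/\log d)^{1/4-\epsilon}$ to $(\log d)^{-1/2}$.

\medskip
\noindent\textit{2020 Math.\ Subj.\ Classification:} 11G05, 11G40, 11T24, 11A63.

\section*{Introduction}

Fix a finite field $\F_q$ of characteristic $p$ and put $K=\F_q(t)$. The Birch and Swinnerton-Dyer (BSD) formula ties the Tate--Shafarevich group and the regulator of an elliptic curve over $K$ to a special value of its $L$-function. Such a value is easy to bound from above, but good lower bounds are known only in particular families. One of these, treated by Griffon \cite{GriH} for $p\ge5$, consists of the \emph{Hessian curves}
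\[E_d:\quad y^2+xy-t^dy=x^3\qquad(d\ge2,\ p\nmid d).\]
This note reproves the two main theorems of \cite{GriH} by simpler means, and for all $p$.

The first theorem describes the $L$-function. Let $Z_d=\{m\in\Z/d\Z: 3m\ne0\}$, and let $\Orb_q(Z_d)$ be the set of orbits of $Z_d$ under multiplication by $q$. The orbit of $m$ is written $\Mm$. In \S\ref{sec.prel} we attach to $m$ a character $\chi_m$ of $\F_{q^{|\Mm|}}^\times$.

\begin{itheo}\label{theo.L}
For every $d\ge2$ prime to $q$,
\[L(E_d/K,T)=\prod_{\Mm\in\Orb_q(Z_d)}\big(1-J_m\,T^{|\Mm|}\big),
\qquad\text{where}\quad J_m=\sum_{\substack{a,b,c\in\F_{q^{|\Mm|}}\\ a+b+c=1}}\chi_m(-abc).\]
\end{itheo}

If $d\mid q-1$, all orbits are singletons and $\chi_m=\chi^m$ for a character $\chi$ of order $d$. The product then runs over $0<m<d$ with $m\neq d/3,2d/3$.\footnote{Where the 2017 arXiv version of \cite{GriH} displays this special case, the excluded index is misprinted as $d/2$. The general formula, Theorem 3.1 there, agrees with ours after the relabelling $m\mapsto-m$.}

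The second theorem compares the order of the Tate--Shafarevich group $\sha$, the N\'eron--Tate regulator $\Reg$ and the exponential differential height $H$.

\begin{itheo}\label{theo.BS}
For every $d\geq 2$ prime to $q$, the group $\sha(E_d/K)$ is finite. There is an effective constant $C$, depending only on $q$, such that for all such $d>p$,
\[-\frac{C}{\sqrt{\log d}}\ \le\ \frac{\log\big(|\sha(E_d/K)|\cdot\Reg(E_d/K)\big)}{\log H(E_d/K)}-1\ \le\ C\,\frac{\log\log d}{\log d}.\]
In particular $\log\big(|\sha(E_d/K)|\cdot\Reg(E_d/K)\big)\sim\log H(E_d/K)\sim\frac d3\log q$ as $d\to\infty$.
\end{itheo}

The upper bound is the one in \cite{GriH}. The lower bound obtained there has $(\log\log d/\log d)^{1/4-\epsilon}$ in place of $(\log d)^{-1/2}$.

\begin{rema}
Hindry and Pacheco \cite{HP} proved an estimate of this kind for another family, as a counterpart to the Brauer--Siegel theorem for number fields. For the Hessian family, Griffon appeals to the general bounds of his paper on Fermat surfaces \cite{GriF}. These combine Stickelberger's theorem with a theorem on the average equidistribution of subgroups of $(\Z/d\Z)^\times$. Ulmer \cite{UlmBS} later recovered the results of Hindry--Pacheco and Griffon by studying $\sha$ and $\Reg$ directly, using $p$-adic cohomology. His method also needs an equidistribution result for multiplication by $p$ on $\Z/d\Z$.
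\end{rema}

Here is the idea of the proof of Theorem \ref{theo.BS}. We keep the outer strategy of \cite{HP,GriF,GriH}. By BSD it is enough to show that the logarithm of the special value is $o(d)$. That value is a nonzero element of $\Z[1/p]$, so it is at least the inverse of its denominator, and the denominator is governed by Stickelberger's theorem.

The simplification lies in the remaining estimate, which is the hard part of those papers. Stickelberger's theorem reduces it to the claim that, for most $m$, the base $p$ digits of $m/d$ have mean close to $(p-1)/2$. Shifting the digits permutes the fractions $m/d$, so it suffices to look at the first $\lfloor\log_pd\rfloor$ digits. No string of that length occurs with more than twice its fair frequency, and the claim follows from the variance of a sum of independent variables. This is Lemma \ref{lemm.digits}. It treats all $m$ together, without regard to $\gcd(m,d)$ or to the size of the order of $p$ modulo $d$.

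The ingredients of that lemma are old. Viewing digits as independent variables goes back to Borel \cite{Bor}. Playing invariance against separation at scale $1/d$ is a familiar device in dynamics; see \cite[\S1.7]{ELMV} for a version with entropy.

\medskip
Section \ref{sec.curves} collects the invariants of $E_d$, and \S\ref{sec.prel} states the classical facts on Gauss sums that we use. Theorem \ref{theo.L} is proved in \S\ref{sec.L}, the special value is bounded in \S\ref{sec.spval}, and Theorem \ref{theo.BS} is deduced in \S\ref{sec.BS}. Apart from textbook material, the only input is the theorem of Tate and Milne on BSD (Theorem \ref{theo.BSD}), on which the earlier proofs also rest. No result of \cite{HP,GriF,GriH,UlmBS} is assumed.

\paragraph{Notations}
We write $q=p^f$. The integer $d\ge2$ is always prime to $p$, and we represent $\Z/d\Z$ by $\{0,\dots,d-1\}$. The trivial character is $\triv$; all other multiplicative characters are extended by $\chi(0)=0$.

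\section{The Hessian curves}\label{sec.curves}

The substitution $(x,y)=(-ab,\,a^2b)$ is an isomorphism from $\{ab\ne0\}$ to $\{xy\ne0\}$, with inverse $(a,b)=(-y/x,\,x^2/y)$. It gives
\[y^2+xy-t^dy-x^3=a^2b\,\big(ab(a+b-1)-t^d\big).\]
Hence the two affine surfaces over $\F_q$
\begin{equation}\label{eq.surfaces}
W_d:\ y^2+xy-t^dy=x^3\qquad\text{and}\qquad S_d:\ t^d=ab(a+b-1)
\end{equation}
are isomorphic away from $xy=0$ and $ab=0$ respectively. We shall get both the $L$-function and BSD from~$S_d$.

\subsection{Reduction and height}\label{sec.red}

We use Tate's algorithm as in \cite[Chap.~IV, \S9]{Sil}. The equation of $E_d$ has $\Delta=-t^{3d}(1+27t^d)$ and $c_4=1+24t^d$. At $t=0$ it reduces to $y(y+x)=x^3$, so the reduction is split multiplicative, of type $\mathrm I_{3d}$. The other zeros of $\Delta$ are simple and give type $\mathrm I_1$. In particular the equation is minimal at every finite place.

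At infinity put $u=1/t$, $e=\lceil d/3\rceil$ and $h=3e-d\in\{0,1,2\}$. Replacing $(x,y)$ by $(t^{2e}x,t^{3e}y)$ gives
\[y^2+u^exy-u^hy=x^3,\qquad\text{with discriminant}\quad u^{12e}\Delta=-u^{4h}(27+u^d).\]
If $p\ne3$, this model is minimal because $4h<12$. If $p=3$, then $h=1$ or $2$, and it is minimal because Tate's algorithm stops at type $\mathrm{IV}$ or $\mathrm{IV}^*$. So the reduced curve at infinity is
\begin{equation}\label{eq.infty}
y(y-1)=x^3\quad\text{if }3\mid d,\qquad\qquad y^2=x^3\quad\text{if }3\nmid d.
\end{equation}
The minimal discriminant has degree $12e$, and therefore
\begin{equation}\label{eq.height}
H(E_d/K):=q^{(\deg\Delta_{\min})/12}=q^{\lceil d/3\rceil}.
\end{equation}

\subsection{Bounds on torsion and on the Tamagawa number}

Let $\tau(E_d/K)$ be the product of the local Tamagawa numbers. We need only the crude bounds
\begin{equation}\label{eq.crude}
\tau(E_d/K)\le12d,\qquad |E_d(K)\tors|\le3d(q-1).
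\end{equation}
For the first, the local factor is $3d$ at $0$, at most $4$ at $\infty$, and $1$ elsewhere. For the second, Tate's uniformization at $t=0$ \cite[Chap.~V, Thms.~3.1 and 5.3]{Sil} embeds $E_d(K)$ in $\F_q((t))^\times/Q^{\Z}$, where $Q$ has valuation $3d$. This group contains $\F_q[[t]]^\times$ with index $3d$, and the torsion subgroup of $\F_q[[t]]^\times$ is $\F_q^\times$.

\section{Preliminaries on character sums}\label{sec.prel}

\subsection{Characters and orbits}\label{sec.char}

Fix a valuation $\nu$ on $\overline\Q\subset\mathbb C$ with $\nu(p)=1$, and identify its residue field with $\overline{\F}_p$. For $x\in\overline{\F}_p^\times$, let $\omega(x)$ be the root of unity of order prime to $p$ that reduces to $x$.

Let $r=q^n$. The characters of $\F_r^\times$ are the $\omega^{-A}$ with $A\in\Z/(r-1)\Z$. So those with $\chi^d=\triv$ are listed, each once, by
\[\chi_{m,r}=\omega^{-(r-1)m/d},\qquad m\in\Z/d\Z,\quad (r-1)m\equiv0\bmod d.\]
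The congruence says that $|\Mm|$ divides $n$. We have $\chi_{m,r}^3=\chi_{3m,r}$, which is nontrivial exactly when $m\in Z_d$. Put $\chi_m=\chi_{m,q^{|\Mm|}}$. The norm from $\F_r$ to $\F_{q^{|\Mm|}}$ is the power map with exponent $(r-1)/(q^{|\Mm|}-1)$, so $\chi_{m,r}=\chi_m\circ\Norm$.

\subsection{Gauss and Jacobi sums}

For a character $\chi\ne\triv$ of $\F_r^\times$, set
\[g(\chi)=\sum_{x\in\F_r}\chi(x)\exp\Big(\frac{2\pi i}{p}\Tr_{\F_r/\F_p}x\Big),\qquad
J(\chi)=\sum_{a,b\in\F_r}\chi\big(ab(a+b-1)\big).\]
The sum $J_m$ of Theorem \ref{theo.L} is $J(\chi_m)$. It depends only on $\Mm$, since $x\mapsto x^q$ is a field automorphism. We use three classical facts.
\begin{itemize}
\item[(G1)] One has $|g(\chi)|=\sqrt r$, and $J(\chi)=\chi(-1)g(\chi)^3/g(\chi^3)$ if $\chi^3\ne\triv$ \cite[Chap.~8, \S2 and \S5]{IR}.
\item[(G2)] (Hasse--Davenport.) For an extension of degree $s$, one has $-g(\chi\circ\Norm)=(-g(\chi))^s$ \cite[Chap.~11, \S4]{IR}.
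\item[(G3)] (Stickelberger.) For $0<A<r-1$, the number $(p-1)\,\nu(g(\omega^{-A}))$ is the sum of the base $p$ digits of $A$ \cite[Prop.~6.13]{Was}.
\end{itemize}
For $m\in Z_d$ and $s\ge1$, (G1) and (G2) give
\begin{equation}\label{eq.HD}
|J_m|=q^{|\Mm|},\qquad J\big(\chi_{m,q^{s|\Mm|}}\big)=J_m^{\,s}.
\end{equation}

\section{Computing the \texorpdfstring{$L$}{L}-function}\label{sec.L}

For $r=q^n$ and $z\in\PP^1(\F_r)$, write $r-A(z,r)$ for the number of affine $\F_r$-points on the reduction at $z$ of a minimal Weierstrass model of $E_d$. The $L$-function is an Euler product in $\Z[[T]]$, whose logarithm is
\begin{equation}\label{eq.logL}
\log L(E_d/K,T)=\sum_{n\ge1}\frac{T^n}{n}\sum_{z\in\PP^1(\F_{q^n})}A(z,q^n).
\end{equation}
As in \cite{CHU,GriH}, we evaluate the inner sum and then group characters into orbits. Working on $S_d$ avoids the quadratic character sums used in those papers.

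\subsection{A point count}

\begin{lemm}\label{lemm.count}
One has $\sum_{z\in\PP^1(\F_r)}A(z,r)=-\sum_\chi J(\chi)$, where $\chi$ runs over the characters of $\F_r^\times$ with $\chi^d=\triv$ and $\chi^3\ne\triv$.
\end{lemm}

\begin{proof}
On $W_d$, the locus $xy=0$ is given by $x=y(y-t^d)=0$. On $S_d$, the locus $ab=0$ is given by $t=ab=0$. Each has $2r-1$ points over $\F_r$, so $|W_d(\F_r)|=|S_d(\F_r)|$. An element $w\in\F_r$ has $1+\sum_{\chi^d=\triv,\,\chi\ne\triv}\chi(w)$ $d$-th roots in $\F_r$. Therefore
\begin{equation}\label{eq.affine}
\sum_{z\in\F_r}A(z,r)=r^2-|S_d(\F_r)|=-\sum_{\chi^d=\triv,\ \chi\ne\triv}J(\chi).
\end{equation}
If $3\nmid d$, then $A(\infty,r)=0$ by \eqref{eq.infty} and no character of order $3$ occurs in \eqref{eq.affine}, so we are done.

If $3\mid d$, then \eqref{eq.infty} gives $A(\infty,r)=-\sum_\chi\sum_y\chi(y(y-1))$, summed over the characters $\chi$ of order $3$. For such a $\chi$, the function $\chi(-abc)$ has sum zero on $\F_r^3$ and is invariant under scaling. So it has sum zero on $\PP^2(\F_r)$. The affine plane $a+b+c=1$ contributes $J(\chi)$. The line $a+b+c=0$, whose points with $c\neq0$ are the $(-y:y-1:1)$, contributes $\sum_y\chi(y(y-1))$. Hence $A(\infty,r)=\sum_\chi J(\chi)$, which cancels the terms of order $3$ in \eqref{eq.affine}.
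\end{proof}

\subsection{Proof of Theorem \ref{theo.L}}

Insert Lemma \ref{lemm.count} into \eqref{eq.logL}. By \S\ref{sec.char}, the pairs $(n,\chi)$ that occur correspond to the pairs $(m,s)$ with $m\in Z_d$ and $s\ge1$, through $n=s|\Mm|$ and $\chi=\chi_{m,q^n}$. By \eqref{eq.HD},
\[\log L(E_d/K,T)=-\sum_{m\in Z_d}\frac1{|\Mm|}\sum_{s\ge1}\frac{(J_mT^{|\Mm|})^s}{s}
=\sum_{\Mm\in\Orb_q(Z_d)}\log\big(1-J_mT^{|\Mm|}\big).\]
This is the required formula. \qed

\section{The size of the special value}\label{sec.spval}

Write $L(E_d/K,T)=(1-qT)^\rho M(T)$ with $M(q^{-1})\ne0$. The \emph{special value} is $L_d^*=M(q^{-1})$. The polynomial $M$ has integer coefficients, because $L(E_d/K,T)$ and $(1-qT)^{-1}$ lie in $\Z[[T]]$. So $L_d^*$ is a nonzero element of $\Z[1/p]$.

\begin{theo}\label{theo.spval}
Let $d>p$, and put $N=\lfloor\log_pd\rfloor$ and $\ell=\frac12\log_qd$. Then
\[-\frac{6d\log q}{\sqrt N}\ \le\ \log|L_d^*|\ \le\ 2\sqrt d+d\,\frac{\log(1+\ell)}{\ell}.\]
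\end{theo}

\subsection{The digits of \texorpdfstring{$m/d$}{m/d}}\label{sec.digits}

For $0<m<d$, let $m/d=\sum_{i\ge1}\delta_i(m)p^{-i}$ be the expansion in base $p$. It is unique since $p\nmid d$. Multiplication by $p$ on $\Z/d\Z$ shifts it: $\delta_i(pm)=\delta_{i+1}(m)$. If $k\geq1$ is such that $A=(p^k-1)m/d$ is an integer, then
\begin{equation}\label{eq.period}
m/d=A\,(p^{-k}+p^{-2k}+\cdots),
\end{equation}
so the expansion repeats the $k$ digits of $A$ (leading zeros included). Define the centred means
\[\mu_n(m)=\frac1n\sum_{i=1}^n\Big(\frac{\delta_i(m)}{p-1}-\frac12\Big),\qquad \mu(m)=\lim_{n\to\infty}\mu_n(m).\]
Thus $\mu(m)=\mu_n(m)$ whenever $n$ is a period of the expansion.

\begin{lemm}\label{lemm.digits}
If $d>p$ and $N=\lfloor\log_pd\rfloor$, then $\displaystyle\sum_{m=1}^{d-1}|\mu(m)|\le\frac d{\sqrt N}$.
\end{lemm}

\begin{proof}
Choose $k\geq1$ with $p^k\equiv1\bmod d$. Cutting the first $kN$ digits into blocks of length $N$ gives
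\[\mu(m)=\mu_{kN}(m)=\frac1k\sum_{j=0}^{k-1}\mu_N(p^{jN}m).\]
Multiplication by $p$ permutes the nonzero classes modulo $d$, so $\sum_m|\mu(m)|\le\sum_m|\mu_N(m)|$.

Prescribing the first $N$ digits confines $m/d$ to a half-open interval of length $p^{-N}$. Each of the $p^N$ possible strings therefore arises from at most $\lceil d/p^N\rceil\le2d/p^N$ values of $m$. Now choose a string $(\delta_1,\dots,\delta_N)$ uniformly at random in $\{0,\dots,p-1\}^N$. The variables $X_i=\delta_i/(p-1)-1/2$ are independent, have mean zero and satisfy $|X_i|\le1/2$. So their average $X$ has $\mathbb E(X^2)\le1/(4N)$, and
\[\sum_{m=1}^{d-1}|\mu_N(m)|\le2d\;\mathbb E|X|\le2d\,\sqrt{\mathbb E(X^2)}\le\frac d{\sqrt N}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{theo.spval}}

Put $\alpha_m=J_m/q^{|\Mm|}$. By Theorem \ref{theo.L},
\[L_d^*=\prod_{\Mm\in\Orb_q(Z_d)}\lambda_\Mm,\qquad\text{where}\quad
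\lambda_\Mm=\begin{cases}1-\alpha_m&\text{if }\alpha_m\ne1,\\ |\Mm|&\text{if }\alpha_m=1.\end{cases}\]

\emph{Lower bound.} Let $m\in Z_d$ and $k=f|\Mm|$, so that $q^{|\Mm|}=p^k$. By \eqref{eq.period} and (G3),
\[\nu\big(g(\chi_m)\big)=k\big(\mu(m)+\tfrac12\big),\qquad \nu\big(g(\chi_m^3)\big)=k\big(\mu(3m)+\tfrac12\big).\]
Then (G1) gives $\nu(\alpha_m)=k\,(3\mu(m)-\mu(3m))$. Whether or not $\alpha_m=1$, it follows that
\[\nu(\lambda_\Mm)\ge\min\{0,\nu(\alpha_m)\}\ge-f\,|\Mm|\,\big(3|\mu(m)|+|\mu(3m)|\big).\]
Divide by $|\Mm|$ and sum over $m\in Z_d$. On $Z_d$ the map $m\mapsto3m$ is at most three-to-one and misses $0$, so Lemma \ref{lemm.digits} yields
\[\nu(L_d^*)\ge-6f\sum_{m=1}^{d-1}|\mu(m)|\ge-\frac{6fd}{\sqrt N}.\]
Every nonzero $x\in\Z[1/p]$ satisfies $|x|\ge p^{\nu(x)}$. Hence $|L_d^*|\ge q^{-6d/\sqrt N}$.

\emph{Upper bound.} Since $|\alpha_m|=1$, we have $|\lambda_\Mm|\le1+|\Mm|$, and so
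\[\log|L_d^*|\le\sum_{m\in Z_d}\frac{\log(1+|\Mm|)}{|\Mm|}.\]
The congruence $(q^n-1)m\equiv0\bmod d$ has fewer than $q^n$ solutions. So at most $\sum_{1\le n\le\ell}q^n\le2\sqrt d$ values of $m$ have $|\Mm|\le\ell$, and each of them contributes at most $1$. Every other $m$ contributes at most $\log(1+\ell)/\ell$, because $\log(1+x)/x$ decreases for $x>0$. \qed

\section{The Brauer--Siegel estimate}\label{sec.BS}

As in \cite{GriH}, the N\'eron--Tate pairing is normalized to take rational values, that is, without the factor $\log q$. The regulator is its Gram determinant on a basis of the Mordell--Weil group modulo torsion.

\subsection{The BSD formula}

\begin{theo}[Tate, Milne]\label{theo.BSD}
Let $E$ be a nonconstant elliptic curve over $K=\F_q(t)$, with special value $L^*$. Suppose that the associated elliptic surface is the target of a dominant rational map from a product of two curves over $\F_q$. Then $\sha(E/K)$ is finite and
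\[L^*=\frac{|\sha(E/K)|\cdot\Reg(E/K)}{H(E/K)}\cdot\frac{q\,\tau(E/K)}{|E(K)\tors|^2}.\]
\end{theo}

See \cite{TatE,TatB,Mil}, together with \cite{KT} for the formula in general, and \cite[Lect.~3]{UlmPC} for an exposition.

That this theorem applies to $E_d$ is due to Ulmer \cite[\S6]{UlmL}. We check it directly, using the construction of Shioda and Katsura \cite{SK}. Consider the Fermat curves $x_1^d+x_2^d=1$ and $y_1^d-y_2^d=1$, and on their product put
\[a=(x_1y_1)^d,\qquad b=(x_2y_1)^d,\qquad t=x_1x_2y_1^2y_2.\]
Then $a+b=y_1^d$ and $ab(a+b-1)=t^d$, so this defines a map to $S_d$. Over the open set $a+b\ne0$ its fibres are finite, since $a$ and $b$ determine the $d$-th powers of all four coordinates. So the map is dominant. By \S\ref{sec.curves}, $S_d$ is birational to $W_d$, hence to the elliptic surface of $E_d$.

\subsection{Proof of Theorem \ref{theo.BS}}

By Theorem \ref{theo.BSD}, $\sha(E_d/K)$ is finite and $L_d^*>0$. Taking logarithms and using \eqref{eq.crude}, we get
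\[\log\big(|\sha(E_d/K)|\cdot\Reg(E_d/K)\big)=\log H(E_d/K)+\log L_d^*+O(\log(qd)).\]
For $d>p$, Theorem \ref{theo.spval} gives an effective $C'$, depending only on $q$, with
\[-C'\frac{d}{\sqrt{\log d}}\le\log L_d^*\le C'\,\frac{d\log\log d}{\log d}.\]
By \eqref{eq.height} we have $\log H(E_d/K)=\lceil d/3\rceil\log q$, and dividing by this quantity completes the proof. \qed

\begin{thebibliography}{ELMV09}
\small

\bibitem[Bor09]{Bor} \'E.~Borel, Les probabilit\'es d\'enombrables et leurs applications arithm\'etiques, \emph{Rend. Circ. Mat. Palermo} 27 (1909), 247--271.

\bibitem[CHU14]{CHU} R.~Concei\c c\~ao, C.~Hall and D.~Ulmer, Explicit points on the Legendre curve II, \emph{Math. Res. Lett.} 21 (2014), 261--280.

\bibitem[ELMV09]{ELMV} M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel and A.~Venkatesh, Distribution of periodic torus orbits on homogeneous spaces, \emph{Duke Math. J.} 148 (2009), 119--174; arXiv:math/0607815.

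\bibitem[Gri18a]{GriF} R.~Griffon, A Brauer--Siegel theorem for Fermat surfaces over finite fields, \emph{J. Lond. Math. Soc.} 97 (2018), 523--549; arXiv:1612.08721.

\bibitem[Gri18b]{GriH} R.~Griffon, Explicit $L$-functions and a Brauer--Siegel theorem for Hessian elliptic curves, \emph{J. Th\'eor. Nombres Bordeaux} 30 (2018), 1059--1084; arXiv:1709.02761.

\bibitem[HP16]{HP} M.~Hindry and A.~Pacheco, An analogue of the Brauer--Siegel theorem for abelian varieties in positive characteristic, \emph{Mosc. Math. J.} 16 (2016), 45--93.

\bibitem[IR90]{IR} K.~Ireland and M.~Rosen, \emph{A classical introduction to modern number theory}, 2nd ed., GTM 84, Springer, 1990.

\bibitem[KT03]{KT} K.~Kato and F.~Trihan, On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$, \emph{Invent. Math.} 153 (2003), 537--592.

\bibitem[Mil75]{Mil} J.~S.~Milne, On a conjecture of Artin and Tate, \emph{Ann. of Math.} 102 (1975), 517--533.

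\bibitem[SK79]{SK} T.~Shioda and T.~Katsura, On Fermat varieties, \emph{T\^ohoku Math. J.} 31 (1979), 97--115.

\bibitem[Sil94]{Sil} J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, GTM 151, Springer, 1994.

\bibitem[Tat66a]{TatE} J.~Tate, Endomorphisms of abelian varieties over finite fields, \emph{Invent. Math.} 2 (1966), 134--144.

\bibitem[Tat66b]{TatB} J.~Tate, On the conjectures of Birch and Swinnerton-Dyer and a geometric analog, \emph{S\'eminaire Bourbaki} 1965/66, Exp.~306.

\bibitem[Ulm07]{UlmL} D.~Ulmer, $L$-functions with large analytic rank and abelian varieties with large algebraic rank over function fields, \emph{Invent. Math.} 167 (2007), 379--408.

\bibitem[Ulm11]{UlmPC} D.~Ulmer, Elliptic curves over function fields, in \emph{Arithmetic of $L$-functions}, IAS/Park City Math. Ser. 18, Amer. Math. Soc., 2011.

\bibitem[Ulm19]{UlmBS} D.~Ulmer, On the Brauer--Siegel ratio for abelian varieties over function fields, \emph{Algebra Number Theory} 13 (2019), 1069--1120; arXiv:1806.01961.

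\bibitem[Was97]{Was} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., GTM 83, Springer, 1997.

\end{thebibliography}

\end{document}
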